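# Eventual smoothness and convexity of weak inverse mean curvature flow in all dimensions, without decay rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Zhu proved that weak inverse mean curvature flow is eventually smooth in asymptotically hyperbolic 3-manifolds with decay $O(e^{-3r})$. We prove that it is eventually smooth and strictly convex in every dimension, on every end of bounded curvature whose distance hypersurfaces are uniformly convex and have locally almost constant mean curvature. This covers asymptotically locally hyperbolic ends with no decay rate, conformally compact ends, and ends asymptotic to any rank-one symmetric space of noncompact type. The main tool is a local regularity theorem: a weak solution that is $C^0$-close to a classical solution is smooth.

## 1. Introduction

Following Huisken and Ilmanen [HI1], a locally Lipschitz function $u$ is a *weak solution* of inverse mean curvature flow (IMCF) if
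$$\int_K |\nabla u|+u|\nabla u|\le \int_K|\nabla w|+w|\nabla u| \tag{1}$$
for every locally Lipschitz $w$ that equals $u$ outside a compact subset $K$ of the domain. It is *proper* if $u\to+\infty$ at infinity. Where $u$ is smooth and $\nabla u\neq0$, its level sets move by classical IMCF. In general they can jump, and in dimensions $n\ge 8$ the regularity theory allows singular sets.

### Known results

Eventual smoothness of proper weak solutions is known in the following settings.

- Euclidean space (Huisken–Ilmanen [HI2]; see [GWZ] for the anisotropic flow), and asymptotically flat manifolds (Harvie–Wang [HW1]).
- Asymptotically hyperbolic **3-manifolds** (Shi–Zhu [SZ, Theorem 1.1]). There $g=dr^2+\sinh^2r\,g_{S^2}+O(e^{-3r})$ in $C^3$, the scalar curvature is $-6+O(e^{-\alpha r})$ with $\alpha>3$, and the initial surface is connected and $C^2$.
- A class of asymptotically locally hyperbolic **3-manifolds** (Harvie–Wang [HW2, §5]).
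- **Exact** hyperbolic space $\mathbb H^n$ with $3\le n\le7$, with an explicit waiting time (Harvie [Ha], using Li–Wei [LW]).

The proof in [SZ] uses the Hawking mass and Gauss–Bonnet, and the proof in [Ha] uses reflections. In complex hyperbolic space, classical flows from symmetric star-shaped data were studied by Pipoli [Pi].

### New results

Let $n\geq 2$ and $\Lambda\ge1$. A *$\Lambda$-convex end* is a manifold $E=N^{n-1}\times[0,\infty)$, with $N$ closed and connected, carrying a smooth metric $g=dr^2+g_r$ such that
$$|\sec|\le\Lambda,\qquad g_r\le\nabla^2r\le\Lambda g_r. \tag{2}$$
Let $H=\Delta r$ be the mean curvature of the level sets of $r$, and let $d_r$ be the distance of $(N,g_r)$. Put
$$\mathfrak o(E)=\limsup_{r\to\infty}\ \sup\{|H(\theta,r)-H(\theta',r)| : d_r(\theta,\theta')\le1\}.$$
Let $\kappa_-$ be the lower limit at infinity of the smallest principal curvature of these level sets, and $\kappa_+$ the upper limit of the largest. Thus $1\le\kappa_-\le\kappa_+\le\Lambda$.

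**Theorem A.** *For $n\ge2$, $\Lambda\ge1$ and $0<\eta\le\frac12$ there is $\varepsilon=\varepsilon(n,\Lambda,\eta)>0$ with the following property. Let $E$ be a $\Lambda$-convex end with $\mathfrak o(E)\le\varepsilon$, and let $u$ be a proper weak solution on its interior. Then, on $\{r>r_1\}$ for some $r_1$:*

1. *$u$ is smooth and $|\nabla u-H\nabla r|\le\eta$;*
2. *the principal curvatures of the level sets of $u$ lie in $[\kappa_--\eta,\kappa_++\eta]$.*

*In particular, for large times the flow hypersurfaces are smooth, strictly convex graphs over $N$ and move by classical IMCF.*

Nothing is assumed about the initial set or the rest of the manifold. If there are several ends, the theorem applies to each separately.

**Corollary B.** *Let $n\ge2$. On each of the following ends of a smooth complete $n$-manifold, every proper weak solution is eventually a classical flow of smooth, strictly convex hypersurfaces.*

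*(a) The end is foliated by the strictly convex level sets of a smooth proper function without critical points, and $\limsup_{\infty}|\sec+1|\le\varepsilon(n)$, where $\varepsilon(n)>0$ is a dimensional constant. If $\sec\to-1$, the principal curvatures of the flow tend to $1$.*

*(b) The end is $C^2$ conformally compact.*

*(c) The metric satisfies $\sum_{j\le2}|\nabla_0^j(g-g_0)|_{g_0}\to0$ at infinity, where $g_0$ is a real, complex, quaternionic or octonionic hyperbolic metric.*

Case (a) includes every metric that is $C^2$-asymptotic to $d\varrho^2+e^{2\varrho}g_N$, however slowly, for any closed $(N,g_N)$. It therefore contains the theorem of Shi and Zhu. It removes their hypotheses on the dimension, the decay rate, third derivatives, scalar curvature, the topology at infinity and the initial surface. It also gives eventual smoothness in $\mathbb H^n$ for $n\ge8$. Unlike [Ha], we obtain no explicit waiting time. We do not know whether the smallness of $\mathfrak o(E)$ is necessary.

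The proof rests on the following local theorem, which to our knowledge is also new.

**Theorem C.** *Let $\Omega\subset\mathbb R^n$ be open and $0<\alpha<1$. Let smooth metrics $g_k$ converge in $C^{1,\alpha}_{\rm loc}(\Omega)$ to a metric $g$. Let $u_k$ be weak solutions for $g_k$ that converge locally uniformly to $v$. Suppose that $v=V\circ\varrho$, where*
$$\varrho\in C^{2,\alpha}_{\rm loc},\quad d\varrho\ne0,\quad V\in C^{1,\alpha}_{\rm loc},\quad V'>0,\quad \operatorname{div}_g\frac{\nabla\varrho}{|\nabla\varrho|}=|\nabla v|_g .$$
*Then on each $\Omega'\Subset\Omega$ the function $u_k$ is smooth and has no critical points for large $k$. Moreover $du_k\to dv$, and the second fundamental forms of the level sets converge, uniformly on $\Omega'$.*

### Methods

Theorem C follows the improvement-of-flatness scheme of Savin [Sa] and its parabolic version by Y. Wang [Wa]. Their theorems do not apply directly, because our level sets are not known to be graphs or to move continuously. Lemma 2 handles this by a variant of sup-convolution (see [CIL]) in which $u$ itself serves as the time variable.

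Sections 4 and 5 verify the hypothesis of Theorem C near infinity by barrier arguments. We use the averaging device of Anderson and Schoen [AS], and the classical barrier from the parabolic strong maximum principle.

## 2. Test functions

For smooth $\phi$ with $\nabla\phi\neq0$, set
$$\mathcal Q[\phi]=\operatorname{div}\frac{\nabla\phi}{|\nabla\phi|}-|\nabla\phi| .$$
We record the standard viscosity property of weak solutions.

**Lemma 1.** *Let $u$ be a weak solution, and let $\phi$ be smooth with $\nabla\phi(p)\ne0$. If $u-\phi$ has a local maximum at $p$, then $\mathcal Q[\phi](p)\ge0$. If it has a local minimum, then $\mathcal Q[\phi](p)\le0$.*

*Proof.* After adding a constant and a quartic term to $\phi$, we may assume that the extremum is strict and equals $0$. Use upper signs for a maximum. For small $s>0$ let $f=(s\pm(u-\phi))_+$ near $p$, extended by zero. Then $0\le f\le s$, and the support of $f$ shrinks to $p$ as $s\to0$.

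Put $\nu=\nabla\phi/|\nabla\phi|$. On $\{f>0\}$ we have $|\nabla u|\ge|\nabla\phi|\pm\langle\nu,\nabla f\rangle$. Taking $w=u\mp f$ in (1) and integrating by parts gives
$$0\ge\int_{\{f>0\}}(1\pm f)|\nabla u|-|\nabla\phi|\ \ge\int f\Big(\mp\mathcal Q[\phi]-\frac f2\operatorname{div}\nu\Big).$$
If $\mp\mathcal Q[\phi](p)>0$, the last integral is positive for small $s$, a contradiction. ∎

In coordinates write $X=(x,z)\in\mathbb R^{n-1}\times\mathbb R$, and let $D$ denote differentiation in $x$. A function $\varphi(x,t)$ with $\varphi_t>0$ defines a function $\psi$ by $z=\varphi(x,\psi(x,z))$. With $\xi=dz-\varphi_i\,dx^i$, we have $\mathcal Q[\psi]=|\xi|_g\,\mathcal F[\varphi]$, where
$$\mathcal F[\varphi]=b(X,D\varphi)-a^{ij}(X,D\varphi)\varphi_{ij}-\frac1{\varphi_t},\qquad X=(x,\varphi),$$
$$a^{IJ}=|\xi|^{-2}\big(g^{IJ}-|\xi|^{-2}\xi^I\xi^J\big),\qquad b=-a^{IJ}\Gamma^K_{IJ}\xi_K .$$
Capital indices run to $n$, and lower-case indices to $n-1$. The matrix $(a^{ij})$ is positive definite. The coefficients are smooth in $D\varphi$, and their $C^\alpha$ norms in $X$ are controlled by the $C^{1,\alpha}$ norm and the ellipticity of $g$. Lemma 1 gives the following.

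**(G)** *If $\varphi_t>0$ and $z\le\varphi(x,u(x,z))$ near $X_0=(x_0,z_0)$, with equality at $X_0$, then $\mathcal F[\varphi]\le0$ at $(x_0,u(X_0))$. If instead $z\geq\varphi(x,u(x,z))$, then $\mathcal F[\varphi]\ge0$ there.*

## 3. Local regularity

Fix $K\ge2$ and put $\gamma=\alpha/2$. We use the following notation.

- $\mathcal G_K$ is the set of smooth metrics on $B_{1/K}(0)$ with $K^{-1}I\le g\le KI$ and $\|g\|_{C^{1,\alpha}}\le K$.
- $\mathcal P_K$ is the set of polynomials $P(x,t)=\ell\cdot x+\frac12Mx\cdot x+\beta t$ with $|\ell|,|M|\le K$ and $K^{-1}\le\beta\le K$.
- A polynomial of this form is *compatible* if $\mathcal F[P](0,0)=0$.
- $Q_\rho=\{|x|\le\rho,\ |t|\le\rho^2\}$.

A weak solution $u$ on $B_{1/K}(0)$ is *$(P,\rho)$-flat* if $u(0)=0$ and
$$|u(x,P(x,t))-t|\le\rho^{2+\gamma}\quad\text{on }Q_\rho .$$
In that case put $\epsilon=\rho^\gamma$, and define on $Q_1$
$$U(y,s)=\rho^{-2}u\big(\rho y,P(\rho y,\rho^2s)\big),\qquad W=\frac{s-U}{\epsilon}.$$
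Then $W$ is continuous, $|W|\le1$ and $W(0,0)=0$.

Let $P\in\mathcal P_K$ be compatible, and let $\varphi=P+\beta\epsilon\rho^2\phi(x/\rho,t/\rho^2)$. Consider a point of $Q_1$ at which $\phi,D\phi,D^2\phi,\phi_t$ are bounded by a given constant. At the corresponding point,
$$X=O(\rho),\quad D\varphi=\ell+O(\rho),\quad D^2\varphi=M+\beta\epsilon D^2\phi,\quad\varphi_t=\beta(1+\epsilon\phi_t).$$
Since $\rho^\alpha=\epsilon^2$, for small $\rho$ we obtain
$$\mathcal F[\varphi]=\frac\epsilon\beta\big(\phi_t-\beta^2a^{ij}(0,\ell)\phi_{ij}\big)+O(\epsilon^2). \tag{3}$$

**Lemma 2 (compactness).** *Let $g_k\in\mathcal G_K$, let $P_k\in\mathcal P_K$ be compatible, and let $u_k$ be $(P_k,\rho_k)$-flat with $\rho_k\to0$. Suppose that $c_k:=\beta_k^2a_k(0,\ell_k)\to c$, and put $\mathcal L=\partial_t-c^{ij}\partial_{ij}$. Then a subsequence of $W_k$ converges uniformly on $Q_{1/4}$ to a function $w$ that satisfies $|w|\le1$ and $\mathcal Lw=0$ in the interior of $Q_{1/2}$.*

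*Proof.* We usually omit the index $k$. For $A\ge100$, and $k$ so large that $A\epsilon\le\frac12$, define
$$W^+(x,t)=\max_{(y,s)\in Q_1}\Big\{W(y,s)-\frac A2|x-y|^2-A|t-U(y,s)|\Big\},$$
$$W^-(x,t)=\min_{(y,s)\in Q_1}\Big\{W(y,s)+\frac A2|x-y|^2+A|t-U(y,s)|\Big\}.$$
Then
$$W^-(y,U(y,s))\le W(y,s)\le W^+(y,U(y,s)). \tag{4}$$
For $(x,t)\in Q_{3/4}$, the intermediate value theorem gives $s$ with $U(x,s)=t$. Hence $-1\le W^-\le W^+\le1$ on $Q_{3/4}$. Every maximizer for such $(x,t)$ satisfies $|x-y|\le2A^{-1/2}$ and $|t-U|\le2/A$, so it is interior to $Q_1$. The function $W^+$ is locally Lipschitz and is $A$-Lipschitz in $t$. Also $W^++\frac A2|x|^2$ is convex in $x$.

*Step 1: $W^+$ is almost a subsolution.* Let a smooth $\phi$ touch $W^+$ from above at an interior point $(x_0,t_0)$ of $Q_{3/4}$, and suppose that $\mathcal L\phi>0$ there. Let $(y_0,s_0)$ be a maximizer, and let $U_0,W_0$ be the values of $U,W$ at it. At $(x_0,t_0)$ we have
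$$|\phi_t|\le A,\qquad D\phi=A(y_0-x_0),\qquad D^2\phi\ge-AI.$$
Since $c^{ij}\phi_{ij}<A$, it follows that $|D^2\phi|\le CA$.

Put
$$\tilde\phi(x,t)=\phi(x+x_0-y_0,\ t+t_0-U_0)-\phi(x_0,t_0)+W_0 .$$
Use $(y,s)$ as a competitor in the definition of $W^+(y+x_0-y_0,\,U(y,s)+t_0-U_0)$. This gives $W(y,s)\le\tilde\phi(y,U(y,s))$ near $(y_0,s_0)$, with equality at that point.

At $(x,z)=(\rho y,P(\rho y,\rho^2s))$ we have $z=P(x,u)+\beta\epsilon\rho^2W$. Thus (G) applies to $\varphi=P+\beta\epsilon\rho^2\tilde\phi(x/\rho,t/\rho^2)$, and (3) gives
$$\mathcal L\phi(x_0,t_0)\le C_A(\epsilon_k+|c_k-c|)=:\delta_k .$$
From now on let $A=A_k\to\infty$ so slowly that $\delta_k\to0$ and $A_k\epsilon_k\to0$. Then $W^+-\delta_kt$ is a viscosity subsolution of the constant-coefficient heat operator $\mathcal L$ inside $Q_{3/4}$. It is therefore subcaloric, and a subsolution in distributions.

*Step 2: derivative bounds in measure.* Let $W^+_\sigma$ be a space-time mollification of $W^+$ at a small scale $\sigma$. Let $\zeta\ge0$ be a cutoff supported inside $Q_{3/4}$ and equal to $1$ on $Q_{2/3}$. Then $f=\zeta(1-\mathcal LW_\sigma^+)$ is nonnegative, and integration by parts gives $\|f\|_{L^1}\le C$.

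Let $\Gamma$ be the fundamental solution of $\mathcal L$. The function $W^+_\sigma+\Gamma*f-t$ is caloric and bounded in $L^1$ on $Q_{2/3}$, so it is bounded in $C^2(Q_{1/2})$. The operators $f\mapsto D^2(\Gamma*f)$ and $f\mapsto\partial_t(\Gamma*f)$ are of weak type $(1,1)$, by parabolic Calderón–Zygmund theory [FR]. Hence
$$\big|\{|D^2W^+_\sigma|+|\partial_tW^+_\sigma|>A^{1/2}\}\cap Q_{1/2}\big|\le CA^{-1/2}, \tag{5}$$
with $C$ independent of $k$ and $\sigma$. Letting $\sigma\to0$, we find a compact set $S\subset Q_{1/2}$ with $|Q_{1/2}\setminus S|\le CA^{-1/2}$, at each point of which $W^+$ is differentiable and $|\partial_tW^+|<A$.

*Step 3: the contact map loses almost no measure.* For $(x,t)\in S$, every maximizer satisfies
$$y=x+A^{-1}DW^+,\qquad U(y,s)=t,\qquad W(y,s)=W^+(x,t)+\tfrac A2|x-y|^2 .$$
The second identity holds because otherwise $|\partial_tW^+|=A$. Since $s=t+\epsilon W(y,s)$, the maximizer is unique. Call it $T(x,t)$. By uniqueness, $T$ is continuous on $S$. Also $W\circ T\ge W^+$ and $|T-\mathrm{id}|\le2A^{-1/2}+\epsilon$.

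Let $Z\subset S$ be compact, and let $Z'$ be its image under $(x,t)\mapsto(y,t)$. The time slice $Z'_t$ is the subgradient image of $Z_t$ under the convex function $\frac12|x|^2+A^{-1}W^+(x,t)$. The Monge–Ampère measure of a compact set is upper semicontinuous under locally uniform convergence of convex functions [Gu, §1.2]. The measures for the mollified functions are uniformly bounded. So Fatou's lemma in $t$ and (5) give
$$|Z'|\ge\limsup_{\sigma\to0}\int_Z\det\big(I+A^{-1}D^2W^+_\sigma\big)\ge|Z|-CA^{-1/2}.$$

Next suppose that $(y,s_i)=T(x_i,t_i)$ for $i=1,2$, with the same $y$. Using each maximizer as a competitor for the other gives $|W(y,s_1)-W(y,s_2)|\le A|t_1-t_2|$. Therefore
$$|s_1-s_2|\ge(1-A\epsilon)|t_1-t_2| .$$
So on each line $y=\text{const}$, the set $Z'$ is the image of $T(Z)$ under a map with Lipschitz constant $(1-A\epsilon)^{-1}$. By Fubini's theorem,
$$|T(Z)|\ge(1-A\epsilon)|Z'|\ge|Z|-o(1)$$
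as $k\to\infty$, uniformly in $Z$.

Take $Z=S\cap\{W^+\ge\lambda\}$. Since $|T(Z)\setminus Q_{1/2}|=o(1)$, we get
$$|\{W\ge\lambda\}\cap Q_{1/2}|\ge|\{W^+\ge\lambda\}\cap Q_{1/2}|-o(1),$$
uniformly in $\lambda$. Integration over $\lambda\in[-1,1]$ gives $\int_{Q_{1/2}}W\ge\int_{Q_{1/2}}W^+-o(1)$.

*Step 4: conclusion.* The same arguments with signs reversed give $\mathcal LW^-\ge-o(1)$ and $\int_{Q_{1/2}}W\le\int_{Q_{1/2}}W^-+o(1)$. Since $W^-\le W^+$, it follows that $W^+-W^-\to0$ in $L^1(Q_{1/2})$. Along a subsequence, $W^+$ and $W^-$ thus have a common weak-$*$ limit $w$, and $\mathcal Lw=0$.

The mean value inequality on a small heat ball [Wt] provides a fixed $L^1$ kernel $\omega$ such that, on $Q_{1/3}$,
$$\omega*W^--o(1)\le W^-\le W^+\le\omega*W^++o(1),\qquad \omega*w=w.$$
Weak-$*$ convergence implies that $\omega*W^\pm\to w$ uniformly there. Hence $W^\pm\to w$ uniformly on $Q_{1/3}$. The lemma now follows from (4) and $|U-s|\le\epsilon$. ∎

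**Lemma 3 (improvement of flatness).** *There are $\vartheta\in(0,\frac18)$, $\rho_*>0$ and $C_*$, depending only on $n,\alpha,K$, with the following property. Let $g\in\mathcal G_K$, let $P\in\mathcal P_K$ be compatible, and let $u$ be $(P,\rho)$-flat with $\rho\le\rho_*$. Then $u$ is $(P',\vartheta\rho)$-flat for a compatible $P'$ with*
$$|\ell'-\ell|\le C_*\rho^{1+\gamma},\qquad|M'-M|+|\beta'-\beta|\le C_*\rho^\gamma .$$

*Proof.* Any limit $w$ in Lemma 2 has $w(0)=0$. Let
$$q(y,s)=Dw(0)\cdot y+\tfrac12D^2w(0)y\cdot y+w_t(0)s.$$
Then $\mathcal Lq=0$. By interior estimates, the coefficients of $q$ are bounded by a constant $C'=C'(n,K)$, and $|w-q|\le C'\vartheta^3$ on $Q_\vartheta$. Fix $\vartheta$ with $C'\vartheta^3\le\frac12\vartheta^{2+\gamma}$, and put $C_*=2K(C'+1)$.

If no $\rho_*$ works, take counterexamples with $\rho_k\to0$ and apply Lemma 2 to a subsequence. By (3), the polynomial $P+\beta\epsilon\rho^2q(x/\rho,t/\rho^2)$ has $\mathcal F=o(\epsilon)$ at the origin. So we can change the coefficient of $s$ in $q$ by $o(1)$ to obtain $q_k$ for which
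$$P'=P+\beta\epsilon\rho^2q_k(x/\rho,t/\rho^2)$$
is compatible. For $(y,\tau)\in Q_\vartheta$ put $s=\tau+\epsilon q_k(y,\tau)$. Then $P'(\rho y,\rho^2\tau)=P(\rho y,\rho^2s)$, so
$$\big|\rho^{-2}u(\rho y,P'(\rho y,\rho^2\tau))-\tau\big|=\epsilon\,|q_k(y,\tau)-W(y,s)|\le\epsilon\big(\tfrac12\vartheta^{2+\gamma}+o(1)\big).$$
Thus $P'$ has the required properties for large $k$, a contradiction. ∎

**Proof of Theorem C.** Fix $X_0\in\Omega$, and rotate the coordinates so that $\partial_z\varrho(X_0)>0$. Near $X_0$ the level sets of $v$ are graphs $z=F(x,V^{-1}(t))$ with $F\in C^{2,\alpha}$. Taylor expansion gives a polynomial $P_0$, compatible for $g(X_0+\cdot)$, with
$$|v(X_0+(x,P_0(x,t)))-v(X_0)-t|\le C\rho^{2+\alpha}\le\tfrac12\rho^{2+\gamma}\quad\text{on }Q_\rho$$
for all small $\rho$. Choose $K$ so that $P_0\in\mathcal P_{K/2}$, and so that $g_k(X+\cdot)\in\mathcal G_K$ for large $k$ and $X$ near $X_0$.

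Fix a small $\rho$. By continuity there are $k_0$ and a neighbourhood $\mathcal N$ of $X_0$ with the following property. For $k\ge k_0$ and $X\in\mathcal N$, changing the coefficient $\beta$ of $P_0$ by at most $\rho$ gives a polynomial $P$ compatible for $g_k(X+\cdot)$, and $u_k(X+\cdot)-u_k(X)$ is $(P,\rho)$-flat.

Iterate Lemma 3. The total change in the coefficients is at most $C\rho^\gamma$, so the polynomials stay in $\mathcal P_K$ and converge to a compatible polynomial $P_X$. The $j$-th polynomial differs from $P_X$ by at most $C(\vartheta^j\rho)^{2+\gamma}$ on $Q_{\vartheta^j\rho}$. Absorbing this difference into a shift of $t$, we obtain
$$|u_k(X+(x,P_X(x,t)))-u_k(X)-t|\le C(|x|+|t|^{1/2})^{2+\gamma}\quad\text{on }Q_{\rho/2}. \tag{6}$$

Setting $x=0$ shows that $\partial_zu_k(X)$ exists and equals $1/\beta_X\in[K^{-1},K]$ for every $X\in\mathcal N$. So the equation $u_k(x,f(x,t))=t$ locally defines a continuous function $f$. By (6), $f$ has at every point a parabolic second-order expansion with a uniform remainder of order $2+\gamma$. Hence $f\in C^{2+\gamma,1+\gamma/2}_{\rm loc}$, with $(Df,D^2f,f_t)=(\ell_X,M_X,\beta_X)$.

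Compatibility of $P_X$ says that $f_t=(b-a^{ij}f_{ij})^{-1}$. This equation has smooth coefficients and is strictly parabolic along $f$. Difference quotients and Schauder estimates show that $f$ is smooth. Since $f_t>0$, the function $u_k$ is smooth in $\mathcal N$.

Finally, $(\ell_X,M_X,\beta_X)$ is within $C\rho^\gamma$ of the coefficients of $P_0$. These data and the 1-jet of the metric determine $du_k$ and the second fundamental form. Since $\rho$ is arbitrarily small, a finite covering of $\overline{\Omega'}$ gives the asserted convergence. ∎

## 4. Barriers on a convex end

In Sections 4 and 5, $E$ is a $\Lambda$-convex end and $u$ is a proper weak solution. Constants depend only on $n$ and $\Lambda$ unless stated otherwise. "Far out" means for $r$ beyond a threshold that may also depend on $E$, $u$ and the parameters already chosen. No assumption on $\mathfrak o(E)$ is made in this section.

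By (2) and the Riccati equation,
$$e^sd_r\le d_{r+s}\le e^{\Lambda s}d_r\quad(s\ge0),\qquad 1\le H\le(n-1)\Lambda,\qquad|\partial_rH|\le C. \tag{7}$$

**Lemma 4.** *Far out, the injectivity radius is at least $\iota=\frac12\Lambda^{-1/2}$, and $|\nabla u|\le L=L(n,\Lambda)$.*

*Proof.* Geodesics of length at most $2\iota$ have no conjugate points. By Klingenberg's lemma, it suffices for the first claim to exclude geodesic loops $c$ of length $l\le2\iota$ far out. Integrating $\nabla^2e^r\ge e^rg$ along such a loop gives
$$\langle c'(l)-c'(0),\nabla r\rangle\ge e^{-1/2}l>l/2 .$$
The loop persists when its base point moves, and the left side is the derivative of its length in the direction $\partial_r$. So both $l$ and $e^{-r/2}l$ strictly decrease when the base point moves inward.

Among such loops based in $\{1\le r\le r'\}$, the minimum of $e^{-r/2}l$ is therefore attained on $\{r=1\}$. Thus $l\ge c_Ee^{r/2}$, with $c_E>0$ independent of $r'$. This is impossible far out.

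The gradient bound is a case of the local estimate in [CL]. We also derive it from two results of [HI1].

- *Theorem 3.1.* On a complete connected manifold with a proper weak subsolution, each nonempty smooth precompact open set $F$ is the initial set of a proper solution $u_F$. At distance more than $1$ from $F$, $|\nabla u_F|$ is bounded in terms of $n$ and local bounds for curvature and injectivity radius.
- *Theorem 2.2(i).* If $u_1,u_2$ are weak solutions and $\{u_1>u_2\}$ is precompact in their domain, then $u_1\le u_2$. This applies also to the truncations $\min(u_1,t)$, which are weak solutions.

Join two copies of $\{r\ge1\}$ by a neck to form a complete manifold $N\times\mathbb R$, and extend $u$ evenly to $\{|r|\ge1\}$. The function $\frac12(|r|-2)$ is a proper subsolution with initial set $\{|r|<2\}$. Put $\Omega_t=\{|r|\le1\}\cup\{u<t\}$, and fix $t>\max_{r=1}u$.

For $0<\delta<1$ choose a smooth open set $F$ with $\Omega_t\Subset F\Subset\Omega_{t+\delta}$. Comparison gives $|u-t-u_F|\le\delta$ outside $F$. Letting $\delta\to0$ transfers the gradient bound to $u$. ∎

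Let $R$ be a large constant, to be fixed in Lemma 5. For $p=(\theta_0,r_0)$ write
$$s=r-r_0,\qquad p+j=(\theta_0,r_0+j),\qquad \mathbb D(p,a)=\{\theta:d_{r_0}(\theta,\theta_0)\le a\}.$$
Define the *box* and its *core* by
$$\mathcal B(p)=\mathbb D(p,R)\times[r_0,\infty),\qquad\mathcal B'(p)=\mathbb D(p,R/e)\times[r_0,\infty).$$
The boundary of the box lies in the union of its *bottom* $\{s=0\}$ and its *side* $\{d_{r_0}(\theta,\theta_0)=R\}$. By (7), $\mathcal B(p+1)\subset\mathcal B'(p)$.

Let $h_-(s)$ and $h_+(s)$ be the minimum and maximum of $H(\cdot,r_0+s)$ on $\mathbb D(p,R)$. These functions are $C$-Lipschitz, with $C$ independent of $R$. Put $V_\pm(s)=\int_0^sh_\pm$, so that $V_\pm(s)\ge s$. Finally, set $\lambda=1/(2n\Lambda)\le\frac14$.

**Lemma 5.** *There is $R=R(n,\Lambda)\geq 10e^\Lambda$ such that the following holds for $p$ far out, $a\in\mathbb R$ and $0<\delta\le1$.*

*(i) If $u\ge a$ on the bottom and $e^{-\lambda(u-a)}\le e^{-\lambda V_-}+\delta$ on the side, then $u\ge a+V_--\delta/2$ on the core.*

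*(ii) If $u\le a$ on the bottom and $e^{-\lambda(u-a)}\ge e^{-\lambda V_+}-\delta$ on the side, then $u\le a+V_++\delta/2$ on the core.*

*Proof.* Let $\chi_0(\theta,r)$ be the function of $d_{r_0}(\theta,\theta_0)$ that is $0$ up to $R/2$, is $1$ beyond $3R/4$, and is linear in between. If $s(q)\ge0$, then by (7) the gradient of $d_{r_0}(\cdot,\theta_0)$ is at most $e^{\Lambda-s(q)}$ on $B_\iota(q)$. As in [AS], put
$$\chi(q)=\frac{\int k(d(q,y)^2)\chi_0(y)\,dy}{\int k(d(q,y)^2)\,dy},$$
where $k\geq0$ is a fixed smooth function equal to $1$ near $0$ and vanishing beyond $\iota^2/4$. Since $R\ge10e^\Lambda$, we have $\chi=0$ on the core and $\chi=1$ on the side. Subtracting the value of $\chi_0$ at a given point before differentiating, and using Hessian and volume comparison, gives
$$|\nabla\chi|+|\nabla^2\chi|\le Ce^{-s}/R\quad\text{on }\mathcal B(p).$$

Use upper signs for (i) and lower signs for (ii). By smoothing a Lipschitz function, choose a smooth $V(s)$ with $V(0)=0$, $|V''|\le C$ and
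$$\tfrac\delta8e^{-s/2}\le\pm(h_\mp-V')\le\tfrac\delta4e^{-s/2}.$$
Then $\frac34\le V'\le n\Lambda$, $\ e^{\lambda V}\le e^{s/2}$, and $0\le\pm(V_\mp-V)\le\delta/2$.

For $\sigma>0$ put
$$\psi=e^{-\lambda V}\pm(\delta\chi+\sigma),\qquad\phi=a-\lambda^{-1}\log\psi\quad\text{on }\{\psi>0\}.$$
With $\mu=\delta e^{-s/2}/R$, we have
$$-\nabla\psi=\lambda V'e^{-\lambda V}\big(\nabla r+O(\mu)\big),$$
$$-\nabla^2\psi=\lambda V'e^{-\lambda V}\big(\nabla^2r+(V''/V'-\lambda V')\,dr^2+O(\mu)\big).$$
For large $R$ it follows that $\nabla\phi\neq0$ and
$$\mathcal Q[\phi]=H+O(\mu)-V'(1+O(\mu))\,e^{-\lambda V}/\psi .$$
The ratio $e^{-\lambda V}/\psi$ is at most $1$ in case (i) and at least $1$ in case (ii). Hence
$$\pm\mathcal Q[\phi]\ge\tfrac\delta8e^{-s/2}-C\mu>0$$
once $R$ is large. This fixes $R$.

In case (i), $u\ge\phi$ on the boundary of the box. Also $u-\phi\to\infty$ at infinity, because $\phi$ is bounded above. By Lemma 1, $u-\phi$ has no interior minimum. So $u\ge\phi$ on the box.

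In case (ii), the set $\mathcal B(p)\cap\{\psi>0\}$ is bounded, and $\phi\to\infty$ as $\psi\to0$. We have $u\le\phi$ where this set meets the bottom or the side. By Lemma 1, $u\le\phi$ on the whole set.

In both cases, restrict to the core and let $\sigma\to0$. ∎

The next lemma shows that the flow cannot run far ahead of a point anywhere in the box over that point. The constant does not depend on the initial data, which is why no decay rate is needed.

**Lemma 6.** *There are constants $C_0,C_1$ such that, for $p$ far out,*
$$V_--C_0\le u-u(p)\le V_++C_0\quad\text{on }\mathcal B'(p), \tag{8}$$
$$u\ge u(p)+s-C_1\quad\text{on }\mathcal B(p). \tag{9}$$

*Proof.* The upper bound in (8) is Lemma 5(ii) with $a=u(p)+LR$ and $\delta=1$, for which the side condition is vacuous.

Let $m(p)=\min_{\mathcal B(p)}u$ and $G(p)=u(p)-m(p)$. Lemma 5(i), with $a=m(p)$ and $\delta=1$, gives
$$u\ge m(p)+V_--\tfrac12\quad\text{on }\mathcal B'(p). \tag{10}$$
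So for (8) it remains to bound $G$.

Let $m(p+1)$ be attained at $q\in\mathcal B(p+1)$, and put $\tau=r(q)-r_0-1\ge0$. The gradient bound gives $G(p+1)\le L(R+\tau)$. By (10),
$$\tau\le m(p+1)-m(p)\le L+G(p)-G(p+1).$$
With $G_*=L(R+L)$, these two inequalities give
$$G(p+1)-G_*\le\frac L{1+L}\big(G(p)-G_*\big).$$
The function $G$ is bounded on any slab $\{r'\le r\le r'+1\}$. Iteration therefore gives $G\le G_*+1$ far out. This proves (8). Inequality (9) follows from (8) at $p-1$. ∎

## 5. Flatness at infinity

For $p=(\theta_0,r_0)$ put
$$v_p(r)=\int_0^rH(\theta_0,r')\,dr',\qquad\mathcal B_T(p)=\mathcal B(p)\cap\{s\le T\}.$$
Note that $v_{p+j}=v_p$. By (7), if $\mathfrak o(E)\le\varepsilon$, then $|H-v_p'|\le2(Re^{\Lambda T}+1)\varepsilon$ on $\mathcal B_T(p)$ for $p$ far out.

So, given $T\ge1$ and $\varepsilon'>0$, a sufficiently small bound on $\mathfrak o(E)$ ensures that, for $p$ far out,
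$$|H-v_p'|\le\varepsilon'/T\quad\text{on }\mathcal B_T(p). \tag{11}$$
In that case, for $0\le j\le T$, the functions $V_\pm$ of the box $\mathcal B(p+j)$ differ from $v_p(r)-v_p(r_0+j)$ by at most $\varepsilon'$ as long as $r\le r_0+T$.

**Proposition 7.** *For all $\omega>0$ and $T\ge1$ there is $\varepsilon(n,\Lambda,\omega,T)>0$ such that, if $\mathfrak o(E)\le\varepsilon$, then*
$$\operatorname{osc}_{\mathcal B_T(p)}(u-v_p)\le\omega\quad\text{for all $p$ far out.}$$

*Proof.* Call $\omega$ *good* if the assertion holds for this $\omega$ and all $T$. We have $\mathcal B_T(p+1)\subset\mathcal B'(p)\cap\mathcal B_{T+1}(p)$, so (8) and (11) show that $2C_0+1$ is good.

Suppose that the infimum $\omega_*$ of the good numbers is positive. We will find $\delta=\delta(n,\Lambda,\omega_*)>0$ such that $\omega-\delta/4$ is good whenever $\omega$ is good. This is a contradiction.

Let $\omega$ be good and let $T\geq1$. We choose $T'$ and $\varepsilon'$ below, depending only on $n,\Lambda,\omega_*,T$. Write $v=v_p$ and $h=v'$. If $\mathfrak o(E)$ is small enough and $p$ is far out, then (11) holds with $T'$ in place of $T$, and for some $a_0$,
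$$a_0\le u-v\le a_0+\omega\quad\text{on }\mathcal B_{T'}(p).$$
One of the two functions
$$z=u-v-a_0\quad(\text{case }+),\qquad z=a_0+\omega-(u-v)\quad(\text{case }-)$$
satisfies $z(p)\ge\omega_*/2$. Fix that one. We have $0\le z\le\omega$ on $\mathcal B_{T'}(p)$.

*Step 1: $z\ge\delta$ on the bottom of a later box.* Put
$$\rho=\min\Big\{\frac\iota2,\frac1{2\Lambda},\frac{\omega_*}{8L}\Big\},\qquad J=\log(R/\rho),$$
and require $T'\ge J+T+2$. In this step constants may depend on $\omega_*$.

Fix $\theta_1\in\mathbb D(p,\rho)$, and define
$$\zeta(q)=1-\rho^{-2}d\big(q,(\theta_1,r(q))\big)^2,\qquad\mathcal T=\{\zeta\ge0,\ 0\le s\le J+1\}.$$
The tube $\mathcal T$ lies in $\mathcal B_{T'}(p)$, because $(1+e^\Lambda)\rho<R$. By Lemma 4, (2) and Jacobi field estimates for $d^2$, the function $\zeta$ is smooth on $\mathcal T$, with $|\nabla\zeta|+|\nabla^2\zeta|\le C$.

The unit-speed geodesic $c$ from $(\theta_1,r(q))$ to $q\in\mathcal T$ has both endpoints on one level of $r$. By Rolle's theorem and (2), $|(r\circ c)'|\le\Lambda\rho\le\frac12$. So the gradient of $\zeta$ along the level sets of $r$ satisfies
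$$|\nabla^\top\zeta|^2\ge3\rho^{-2}(1-\zeta)\geq 1-\zeta.$$

The linearization of $\mathcal Q$ at $v$ is $\mathcal M=h^{-1}\Delta_{g_r}-\partial_r$. For $\psi=e^{-Bs}\zeta^2-e^{-B(J+1)}$ we get
$$e^{Bs}\mathcal M\psi\ge\frac2{n\Lambda}(1-\zeta)-C\zeta+B\zeta^2\ge\frac1{n\Lambda}\quad\text{on }\mathcal T,$$
if $B$ is a large constant. Since $h\ge1$ and $|\nabla^2v|\le C$, for small $\tau>0$ we have
$$\mathcal Q[v\pm\tau\psi]=H-h\pm\tau\mathcal M\psi+O(\tau^2).$$
Fix a small $\tau\le\min\{1,\omega_*/4\}$, and then take $\varepsilon'$ small. Then $\pm\mathcal Q[v\pm\tau\psi]>0$ on $\mathcal T$. By Lemma 1, in either case $z-\tau\psi$ has no interior minimum in $\mathcal T$.

Where $\zeta=0$ or $s=J+1$, we have $\psi\le0\le z$. Points of $\mathcal T$ with $s=0$ are within $2\rho$ of $p$, so at those points
$$z\ge\omega_*/2-2L\rho\ge\omega_*/4\ge\tau\psi.$$
Hence $z\ge\tau\psi$ on $\mathcal T$. In particular
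$$z(\theta_1,r_0+J)\ge\delta:=\tau e^{-BJ}(1-e^{-B})\in(0,1).$$
By (7), $\mathbb D(p+J,R)\subset\mathbb D(p,\rho)$. So $z\ge\delta$ on the bottom of $\mathcal B(p')$, where $p'=p+J$.

*Step 2: the gain persists.* Require also
$$\varepsilon'\le\delta/4,\qquad T'\ge J+C_1+\lambda^{-1}\log(1/\delta).$$
We apply Lemma 5 to $\mathcal B(p')$. In this step $s$ and $V_\pm$ refer to that box.

In case $+$, take $a=a_0+v(r_0+J)+\delta$. Then $u\ge a$ on the bottom. For $s\le T'-J$, the inequality $z\ge0$ gives $u-a\ge V_--2\delta$, so
$$e^{-\lambda(u-a)}\le e^{\delta/2}e^{-\lambda V_-}\le e^{-\lambda V_-}+\delta .$$
For $s\ge T'-J$, inequality (9) and $u(p')\geq a$ give $e^{-\lambda(u-a)}\le\delta$. Thus Lemma 5(i) applies.

In case $-$, take $a=a_0+\omega+v(r_0+J)-\delta$. Then $u\le a$ on the bottom. For $s\le T'-J$, we have $u-a\le V_++2\delta$, so $e^{-\lambda(u-a)}\ge e^{-\lambda V_+}-\delta$. For $s\ge T'-J$ the same inequality holds because $e^{-\lambda V_+}\le\delta$. Thus Lemma 5(ii) applies.

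In both cases we obtain
$$z\ge\delta-\delta/2-\varepsilon'\ge\delta/4\quad\text{on }\mathcal B'(p')\cap\mathcal B_{T'}(p).$$
This set contains $\mathcal B_T(p+J+1)$. So the oscillation of $u-v$ on that box is at most $\omega-\delta/4$. Every point far out has the form $p+J+1$, and $\delta$ is independent of $T$ and $\omega$. Hence $\omega-\delta/4$ is good. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Suppose that the theorem fails for some $n,\Lambda,\eta$. Then there are ends $E_k$ with $\mathfrak o(E_k)\to0$ and proper solutions $u_k$ that have *bad* points arbitrarily far out. Here a point is bad if $u_k$ is not smooth near it, or if one of the asserted estimates fails at it. Passing to a subsequence, assume that $\kappa_\pm(E_k)\to\bar\kappa_\pm$.

We have $B_\iota(p)\subset\mathcal B_2(p-1)$. By Lemma 4, Proposition 7 and (11), we can choose bad points $p_k$ so far out that the following hold on $B_\iota(p_k)$:

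- the injectivity radius is at least $\iota$;
- $\operatorname{osc}(u_k-v_{p_k})\to0$ and $\sup|H-v_{p_k}'|\to0$;
- the level sets of $r$ have principal curvatures in $[\bar\kappa_--o(1),\bar\kappa_++o(1)]$.

Bounds on curvature and injectivity radius give harmonic coordinates of uniform size about $p_k$, in which the metrics are uniformly elliptic and bounded in $C^{1,\alpha}$ for every $\alpha<1$ [JK]. Along a subsequence, $g_k\to g$ in $C^{1,1/2}$ on a fixed ball.

The functions $r-r(p_k)$ are bounded in $C^2$. After passing to a further subsequence, they converge in $C^1$, and weak-$*$ in $W^{2,\infty}$, to a function $\varrho$. By (7), we may also assume that $v'_{p_k}(r(p_k)+\cdot)$ converges locally uniformly to a Lipschitz function $h\ge1$. In the limit,
$$|\nabla\varrho|_g=1,\qquad\Delta_g\varrho=h(\varrho).$$
Elliptic regularity gives $\varrho\in C^{2,1/2}_{\rm loc}$. The Hessian bounds pass to the weak limit, so the level sets of $\varrho$ have principal curvatures in $[\bar\kappa_-,\bar\kappa_+]$.

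Put $V(s)=\int_0^sh$. Then $u_k-u_k(p_k)\to V\circ\varrho$ uniformly, and this limit satisfies the hypotheses of Theorem C. Hence $u_k$ is smooth near $p_k$ for large $k$. Moreover $|\nabla u_k-H\nabla r|(p_k)\to0$, and the principal curvatures at $p_k$ converge to those of a level set of $\varrho$. So $p_k$ is not bad for large $k$, a contradiction.

Finally, $\partial_ru\ge H-\eta\ge\frac12$ far out, so the level sets for large times are graphs over $N$. They are strictly convex because $\kappa_--\eta\ge\frac12$. Lemma 1 with $\phi=u$ gives $\mathcal Q[u]=0$, which is classical IMCF. ∎

**Proof of Corollary B.** In each case, after shrinking the end, we have $-b^2\le\sec\le-a^2<0$ for some constants $a,b$, and there is a proper function $\varrho$ without critical points whose level sets are strictly convex.

- In (a) this is the hypothesis.
- In (b), write $g=x^{-2}\bar g$, with $x$ a smooth boundary defining function, and take $\varrho=-\log x$. The conformal change formulas give $\sec=-|dx|_{\bar g}^2+O(x)$ and principal curvatures $|dx|_{\bar g}+O(x)$.
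- In (c), take the $g_0$-distance from a point.

Every critical point of $\varrho$ along a geodesic is a strict local minimum. So $\varrho$ increases along the outward normal geodesics of a level set $N=\{\varrho=\varrho_0\}$. These geodesics have no focal points, by convexity and negative curvature. The normal exponential map $N\times[0,\infty)\to\{\varrho\ge\varrho_0\}$ is thus a local diffeomorphism, and the pulled-back metric $dr^2+g_r$ is complete. Hence this map is a covering. It has one sheet over $N$, so it is a diffeomorphism.

By Riccati comparison, the principal curvatures of the level sets of $r$ lie in $[a\tanh ar,\ b\coth br]$. After rescaling the metric and discarding a compact set, the end is therefore $\Lambda$-convex for some $\Lambda$. Rescaling does not change weak solutions. It remains to estimate $\mathfrak o(E)$.

In case (a), write $\varepsilon=\varepsilon(n)$. The principal curvatures eventually lie in $[1-3\varepsilon,1+3\varepsilon]$. For the metric $g/4$ we may take $\Lambda=8$, and $\mathfrak o(E)\le12(n-1)\varepsilon$. So Theorem A applies if $\varepsilon(n)$ is small. If $\sec\to-1$, then $\mathfrak o(E)=0$ and $\kappa_-=\kappa_+$. We may then let $\eta\to0$, so the principal curvatures of the flow with respect to $g$ tend to $1$.

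For (b) and (c), consider the Riccati equation $S'+S^2+\mathcal R=0$ for the shape operator, in a parallel frame along a normal geodesic. Suppose that $|\mathcal R+B^2|\le\delta$ on $[r-T,r]$, where $B\ge b_0I>0$ is a constant symmetric matrix. Then $Z=S-B$ satisfies
$$Z'=-SZ-ZB-(\mathcal R+B^2).$$
Since $S$ is nonnegative and bounded, this gives
$$|Z(r)|\le Ce^{-b_0T}+\delta/b_0 . \tag{12}$$
In both cases, for each fixed $T$, we can choose $B$ so that $\delta\to0$ uniformly as $r\to\infty$.

In (b), take $B=|dx|_{\bar g}I$, evaluated at the endpoint. This works because the oscillation of $|dx|_{\bar g}$ on $g$-balls of fixed radius tends to zero. By (12), $H-(n-1)|dx|_{\bar g}\to0$, so $\mathfrak o(E)=0$.

In (c), we have $\mathrm{Rm}_g-\mathrm{Rm}_{g_0}\to0$. Also $\nabla^g\mathrm{Rm}_{g_0}\to0$, because $\mathrm{Rm}_{g_0}$ is $g_0$-parallel. So $\mathcal R$ is asymptotically constant on intervals of length $T$. Its eigenvalues tend to those of the Jacobi operator of $g_0$, which are negative and independent of the point and the direction. By (12), $H$ tends to a constant, so again $\mathfrak o(E)=0$.

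Theorem A now applies in all three cases. ∎
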